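\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cork}{corank}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1.} }
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The rank of a planar web as the corank of a Wronskian matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent\textbf{Résumé :} Soit $\W(d)$ un tissu non singulier du plan, de
connexion $(E,\nabla)$. Selon un théorème énoncé par O.~Ripoll, les sections
horizontales engendrent le noyau d'une matrice carrée explicite, dont le corang
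est donc le rang du tissu. Nous en donnons une preuve courte et élémentaire pour
tout $d\geq3$, avec une autre matrice. Ce changement est nécessaire~: la matrice
d'origine est de corang~$1$ pour un certain $4$-tissu de rang~$0$.

\medskip
\noindent\textbf{Abstract:} Let $\W(d)$ be a non singular planar web with
connection $(E,\nabla)$. According to a theorem stated by O.~Ripoll, the
horizontal sections generate the kernel of an explicit square matrix, whose corank
is therefore the rank of the web. We give a short elementary proof for every
$d\geq3$, with a different matrix. The change is necessary: the original matrix
has corank~$1$ for a certain $4$-web of rank~$0$.\par}

\section*{Abridged version}

Let $\W(d)$ be a non singular $d$-web in $(\C^2,0)$, and put $\ol=\C\{x,y\}$.
Its abelian relations are the horizontal sections of a connection $(E,\nabla)$ of
rank $\pi_d=\frac12(d-1)(d-2)$, whose curvature is given by a single row $k$.
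The main result of Ripoll's note \cite[Théorème~2]{R1} says that
$\ol\otimes_\C\Ker\nabla$ is the kernel of an explicit endomorphism of
$\ol^{\pi_d}$, so that the rank of $\W(d)$ is the corank of that endomorphism.

The matrix proposed in \cite{R1} consists of the covariant derivatives of $k$ of
order at most $d-3$. \emph{For that matrix the assertion is false.} Indeed
(Proposition~\ref{counter}), it has corank~$1$ for the $4$-web
\[
\prod_{j=1}^4\bigl((x+j)\,y'-(1+x)^\mu\bigr)=0,\qquad 44\mu^2+1=0,
\]
which has no non zero abelian relation.

We prove the statement itself, for all $d$ and with no additional hypothesis, by
differentiating $k$ along the single vector field $X=x\dx+\sqrt2\,y\dy$.

\begin{theorem}
Let $M$ be the square matrix with rows $k,\nabla_Xk,\dots,\nabla_X^{\pi_d-1}k$.
Then $\Ker M=\ol\otimes_\C\Ker\nabla$, and $\rk\W(d)=\cork M$.
\end{theorem}

The proof uses a geometric series and a Vandermonde determinant. It is given in
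Section~3, which can be read without Section~2.

\section{Introduction to the rank problem for planar webs}

Let $d\geq3$. A non singular $d$-web $\W(d)$ in $(\C^2,0)$ consists of $d$
pairwise transverse foliations $\{F_i=\mathrm{const}\}$, where $F_i\in\ol$,
$F_i(0)=0$ and $dF_i(0)\neq0$. In suitable coordinates its leaves are the
integral curves of an equation
\[
F(x,y,y')=a_0(x,y)(y')^d+\dots+a_d(x,y)=0,\qquad a_i\in\ol,
\]
such that $F(0,0,p)$ has $d$ distinct roots. One says that $F$ \emph{presents}
the web. An \emph{abelian relation} is an identity
$\sum_i\varphi_i(F_i)\,dF_i=0$ with $\varphi_i\in\C\{t\}$, and $\rk\W(d)$ is the
dimension of the space of these relations.

\topic{The associated connection}
The theorem is a statement about the following connection, constructed by
A.~Hénaut \cite{H}. Abelian relations correspond to the closed forms
\begin{equation}\label{omega}
\omega=(b_3p^{d-3}+\dots+b_d)\,\frac{dy-p\,dx}{\partial_pF},\qquad b_i\in\ol,
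\end{equation}
on the surface $\{F(x,y,p)=0\}$. Closedness is a first order linear system
$\mathcal M(d)$ in the $b_i$. By differentiation and linear elimination it yields
a free $\ol$-module $E$ of rank $\pi_d$ and a holomorphic connection $\nabla$ on
$E$, such that $E^\nabla:=\Ker\nabla$ is isomorphic to the space of abelian
relations. Moreover $E$ has an \emph{adapted basis}, in which only the first row
$k$ of the curvature matrix can be non zero. In such a basis we write
$\nabla_x=\dx+\gamma_x$ and $\nabla_y=\dy+\gamma_y$, so that
\begin{equation}\label{curv}
\nabla_x\nabla_yf-\nabla_y\nabla_xf={}^t(k\cdot f,0,\dots,0),
\qquad f\in\ol^{\pi_d}.
\end{equation}

The dual connection acts on rows $\xi$ by $D_x\xi=\dx\xi-\xi\gamma_x$ and
$D_y\xi=\dy\xi-\xi\gamma_y$. Let $N_q$ be the matrix with rows $D_x^iD_y^jk$,
$i+j\leq q$. A horizontal section $f$ satisfies $k\cdot f=0$ by \eqref{curv},
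hence $N_qf=0$ by differentiation. The \emph{corank} of a matrix over $\ol$ is
the rank of its kernel as an $\ol$-module, that is, its corank at a generic point.

\topic{Earlier work}
The proposal to read the rank from a square matrix of derivatives of $k$ is due to
Ripoll (\cite{R1}, and again \cite[Theorem~7.1]{R2}). His matrix $(k_{m\ell})$ is
$N_{d-3}$, and his argument relies on Nakayama's lemma and on $E^\nabla$ being a
local system. V.~V.~Goldberg and V.~V.~Lychagin \cite{GL} characterize the
$4$-webs of each rank by differential invariants. For arbitrary $d$, J.-P.~Dufour
and D.~Lehmann \cite{DL1} compute the rank by prolonging the equations until the
bundles of formal relations stabilize and carry a flat connection. The derived
flag of R.~Atkins \cite{A} is a similar procedure for any connection. These last
two methods are iterative, and rest on the Frobenius theorem at points where the
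ranks involved are constant.

The proof below works directly at the origin. It needs no stabilization, no
constant rank assumption, no Frobenius theorem and no local system property. Two
of its ingredients are borrowed. A frame parallel along a radial vector field is
the classical radial gauge, used here with weights. The reduction of a Wronskian to
a Vandermonde determinant by Gaussian elimination follows A.~Bostan and Ph.~Dumas
\cite{BD}. Our contribution is to combine them by means of one vector field whose
eigenvalues separate all monomials.

\section{First derivatives of the curvature: a counterexample}

The following web has slopes of constant cross-ratio. Such webs were studied by
I.~Nakai \cite{N}, and their rank in \cite{DL2}.

\begin{proposition}\label{counter}
Let $\mu\in\C$ satisfy $44\mu^2+1=0$. The non singular $4$-web presented by
\[
F(x,y,p)=\prod_{j=1}^4\bigl((x+j)\,p-(1+x)^\mu\bigr)
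\]
has rank $0$, whereas its matrix $N_1$ has corank $1$ in every adapted basis.
\end{proposition}

\begin{proof}
Put $s=1+x$, $a=s^\mu$ and $z_j=x+j$. The slopes $a/z_j$ take the distinct values
$1/j$ at the origin. The vector fields $\theta=s\dx$ and $\eta=a\dy$ form a
frame, and $[\theta,\eta]=\mu\eta$.

\emph{The connection.} On the sheet $p=a/z_j$ we have
$\partial_pF=c_ja^3/z_j^2$, where $c_j=\prod_{i\neq j}(i-j)$. With the new
unknowns given by $b_3=sa^2u$ and $b_4=a^3v$, formula \eqref{omega} becomes
$c_j\omega=(su+z_jv)(z_j\,dy-a\,dx)$. Hence
\[
c_j\,d\omega=\bigl(z_j^2\,\dx v+z_j(\theta u+u+2v+\eta v)+s(\eta u+u)\bigr)\,
dx\wedge dy .
\]
As the four $z_j$ are distinct, the system $\mathcal M(4)$ reads
\[
\theta v=0,\qquad \theta u=-u-2v-\eta v,\qquad \eta u=-u .
\]
For $d=4$, the bundle $E$ is identified with the bundle of $1$-jets satisfying
$\mathcal M(4)$, and $\nabla$ is obtained by differentiating the system once and
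solving for the second derivatives (see \cite[\S4.1]{R2}). We take $u$, $v$ and
$w=\eta v$ as coordinates on $E$. Applying $[\theta,\eta]=\mu\eta$ to $v$ and to
$u$ gives $\theta w=\mu w$ and $\eta w=-\mu u-2v-3w$. Thus
$\nabla_\theta=\theta-P$ and $\nabla_\eta=\eta-Q$, with the constant matrices
\[
P=\begin{pmatrix}-1&-2&-1\\0&0&0\\0&0&\mu\end{pmatrix},\qquad
Q=\begin{pmatrix}-1&0&0\\0&0&1\\-\mu&-2&-3\end{pmatrix}.
\]
The curvature evaluated on $(\theta,\eta)$ is $PQ-QP+\mu Q$. Its first two rows
vanish, and its third row is $-\mu\kappa$, where $\kappa=(2\mu+1,\,6,\,4)$.

\emph{The rank.} A horizontal section $f$ satisfies $\kappa f=0$. Applying
$\theta$ twice gives $\kappa Pf=\kappa P^2f=0$. The matrix
\[
\begin{pmatrix}\kappa\\ \kappa+\kappa P\\ \kappa P+\kappa P^2\end{pmatrix}
=\begin{pmatrix}2\mu+1&6&4\\0&4-4\mu&2\mu+3\\0&0&\mu(2\mu+3)\end{pmatrix}
\]
is invertible because $\mu$ is not real. So $f=0$, and the web has rank $0$.

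\emph{The corank.} The submodule of $E^*$ generated by the rows of the curvature
does not depend on the basis. So for any adapted basis, $k$ is a unit times
$\kappa$ in $E^*$. By the Leibniz rule, $k,D_xk,D_yk$ generate the same submodule
as $\kappa$ and its covariant derivatives $\kappa P$, $\kappa Q$ along $\theta$,
$\eta$. Now
\[
\det\begin{pmatrix}\kappa\\ \kappa P\\ \kappa Q\end{pmatrix}
=\begin{vmatrix}2\mu+1&6&4\\-2\mu-1&-4\mu-2&2\mu-1\\-6\mu-1&-8&-6\end{vmatrix}
=-2(44\mu^2+1)=0 .
\]
Since $\kappa$ and $\kappa P$ are independent, $N_1$ has corank $1$.
\end{proof}

The argument of \cite{R1} fails where it asserts that, for $g\in\Ker N_{d-3}$,
some horizontal section takes the value $g(0)$ at the origin. In the coordinates
$(u,v,w)$ above, $\Ker N_1$ contains a non zero constant vector, while
$E^\nabla=0$.

\section{Determination of the rank for arbitrary $d$}

Fix an adapted basis, and put $n=\pi_d$, $\lambda=\sqrt2$ and
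\[
X=x\dx+\lambda y\dy,\qquad A=x\gamma_x+\lambda y\gamma_y .
\]
The covariant derivative along $X$ is $\nabla_X=X+A$ on columns, and
$D\xi=X\xi-\xi A$ on rows. Define the $n\times n$ matrix
\[
M=\begin{pmatrix}k\\ Dk\\ \vdots\\ D^{n-1}k\end{pmatrix}.
\]
Its entries are polynomials in $x$, $y$, the entries of $\gamma_x,\gamma_y$ and
their derivatives. So $M$ is obtained from the coefficients of $F$ by arithmetic
operations and differentiation alone.

\begin{theorem}[Determination of the rank]
Let $\W(d)$, $d\geq3$, be any non singular planar web, and let $M$ be formed from
its connection $(E,\nabla)$ in any adapted basis. Then
$\overline K:=\Ker(M:\ol^{\pi_d}\to\ol^{\pi_d})$ is a free direct summand of
$\ol^{\pi_d}$, that is, a germ of vector subbundle, and
\[
\overline K=\ol\otimes_\C E^\nabla .
\]
In particular $\rk\W(d)=\cork M$.
\end{theorem}

\begin{proof}
The field $X$ multiplies the monomial $x^iy^j$ by its \emph{weight}
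$i+\lambda j$. Non constant monomials have weight at least $1$. Distinct monomials
have distinct weights because $\lambda$ is irrational, and only finitely many
weights lie below a given bound. So every non zero $h\in\ol$ has a unique term
$\operatorname{in}(h)$ of least weight. We call this weight the \emph{order}
of $h$.

\smallskip
\emph{1. A frame parallel along $X$.}
For a matrix series $H=\sum H_{ij}x^iy^j$ put $\|H\|=\sum|H_{ij}|\rho^{i+j}$,
where $|\cdot|$ is an operator norm. Since $A(0)=0$, we can choose $\rho>0$ with
$\|A\|<1$. The series $-AH$ has no constant term; let $TH$ be obtained by dividing
each of its terms by its weight. Then $\|TH\|\leq\|A\|\,\|H\|$, so
$G=\sum_{q\geq0}T^q(I)$ converges. From $G=I+TG$ we get
\begin{equation}\label{frame}
G\in GL_n(\ol),\qquad XG+AG=0,\qquad\text{hence}\qquad
\nabla_X=G\circ X\circ G^{-1}.
\end{equation}
Let $g_1,\dots,g_n$ be the columns of $G$, and put $h_j=k\cdot g_j$. Invertible
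column operations with constant coefficients preserve \eqref{frame}. We may
therefore assume that, for some $r$ with $0\leq r\leq n$,
\[
h_1,\dots,h_r\ \text{ have orders }\ \nu_1<\dots<\nu_r,\qquad
h_{r+1}=\dots=h_n=0 .
\]
(Move an $h_j$ of least order to the first place, use it to remove its initial
monomial from the others, and repeat with the others.)

\smallskip
\emph{2. The columns $g_{r+1},\dots,g_n$ form an $\ol$-basis of $\Ker M$.}
Since $XG=-AG$, we have $X(\xi G)=(D\xi)G$ for every row $\xi$. So $MG$ is the
Wronskian matrix $(X^{i-1}h_j)_{1\leq i,j\leq n}$. Its last $n-r$ columns vanish.
Its first $r$ columns are independent over the domain $\ol$, because
\[
\det(X^{i-1}h_j)_{1\leq i,j\leq r}
=\prod_{1\leq i<j\leq r}(\nu_j-\nu_i)\prod_{j=1}^r\operatorname{in}(h_j)
+\text{terms of higher weight}\ \neq0 .
\]

\smallskip
\emph{3. The same columns form a $\C$-basis of $E^\nabla$.}
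Let $g=g_j$ with $j>r$. Then $k\cdot g=0$, so
$\nabla_x\nabla_yg=\nabla_y\nabla_xg$ by \eqref{curv}. Applying $\nabla_x$ and
$\nabla_y$ to the identity $x\nabla_xg+\lambda y\nabla_yg=\nabla_Xg=0$ therefore
gives
\[
(\nabla_X+1)\nabla_xg=0,\qquad(\nabla_X+\lambda)\nabla_yg=0 .
\]
By \eqref{frame}, $\nabla_X$ is conjugate to $X$, which has no negative eigenvalue
on $\ol^n$. Hence $\nabla_xg=\nabla_yg=0$.

Conversely, let $f\in E^\nabla$. Then $X(G^{-1}f)=0$, so $f=\sum c_jg_j$ with
$c_j\in\C$. By \eqref{curv} we have $0=k\cdot f=\sum_{j\leq r}c_jh_j$. As the
orders $\nu_j$ are distinct, $c_1=\dots=c_r=0$.

\smallskip
Since $g_1,\dots,g_n$ is a basis of $\ol^n$, steps 2 and 3 prove the theorem.
\end{proof}

In particular, $\W(d)$ has a non zero abelian relation if and only if $\det M=0$
in $\ol$. The theorem also bounds the number of derivatives needed if one prefers
the matrices $N_q$, and so gives a range in which the original matrix is correct.

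\begin{proposition}
Let $q\geq0$. If $q\geq\pi_d-\rk\W(d)-1$, then
$\Ker N_q=\ol\otimes_\C E^\nabla$. This applies to $N_{\pi_d-1}$ for every web,
and to Ripoll's matrix $N_{d-3}$ whenever $\rk\W(d)\geq\frac12(d-2)(d-3)$.
\end{proposition}

\begin{proof}
Let $V_q$ be the row space of $N_q$ over the fraction field of $\ol$. By
\eqref{curv}, $(D_xD_y-D_yD_x)\xi$ is a multiple of $k$ for every row $\xi$. So
$D_x$ and $D_y$ map $V_q$ into $V_{q+1}$. Each $V_q$ lies in the annihilator $V$ of
$E^\nabla$. By the theorem, $V$ is the row space of $M$ and has dimension
$r=\pi_d-\rk\W(d)$. If $V_q=V_{q+1}$, then $V_q$ is stable under
$D=xD_x+\lambda yD_y$, so it contains the rows of $M$ and equals $V$. Thus the
spaces $V_q$ increase strictly until they reach $V$. Either $k=0$ and $V=0$, or
$\dim V_0=1$. In both cases $V_q=V$ for $q\geq r-1$, and then $\Ker N_q=\Ker M$.
\end{proof}

For $4$-webs, the formula of \cite{R1} is therefore correct whenever the rank is
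positive. By Proposition~\ref{counter}, derivatives of order $\pi_4-1=2$ are needed
in general.

\renewcommand{\refname}{\normalsize References}
\end{document}
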